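\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ott}{Omitting Types Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\PA{\mathsf{PA}}
\def\cee{\mathsf{C}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\K{\mathcal{K}}

\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\scl}{Scl}

\begin{document}

\title{Enayat Models by Omitting Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdul-Quader \cite{aq} proved that every algebraic linear order with countably many compact elements is the substructure lattice of a model of any given completion of $\PA$, and that the model can be taken to be conservative over all of its elementary submodels. This yields Enayat models with these substructure lattices. We give a short proof. Finite chains of superminimal conservative extensions have three properties which determine the lattice and imply conservativity, and each instance of these properties is witnessed by a single formula. One application of the Omitting Types Theorem then transfers them from finite chains to arbitrary ones.
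\end{abstract}

\maketitle

\section{Introduction}

A \emph{class} of a model $\M \models \PA$ is a set $X \subseteq M$ whose intersection with each interval $[0,a)$ is definable. Here and below, definitions may use parameters unless we say otherwise. By a theorem of Simpson \cite{simpson}, every countable model has a class $X$ for which $(\M,X)$ is pointwise definable, that is, has all its elements definable without parameters. Enayat \cite{enayat} found non-prime models in which every undefinable class has this effect, and Abdul-Quader \cite{aq} named such models after him.

\begin{defn}
An \emph{Enayat model} is a countable, non-prime $\M \models \PA$ all of whose expansions by an undefinable class are pointwise definable.
\end{defn}

All submodels and extensions in this paper are elementary. A \emph{Skolem term} is a function defined without parameters, and $\scl(A)$, the closure of $A$ under Skolem terms, is the submodel generated by $A$. A proper extension $\N$ of $\M$ is \emph{superminimal} if each element of $N \setminus M$ generates $\N$ by itself. An extension $\N$ of $\M$ is \emph{conservative} if each definable subset of $\N$ meets $M$ in a definable subset of $\M$. Conservative extensions are end extensions: if $b \in N$ lies below an element of $M$, then $\{u \in M : u \le b\}$ has a maximum, which must be $b$.

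The submodels of $\M$, ordered by inclusion, make up its \emph{substructure lattice} $\Lt(\M)$. An element $i$ of a complete lattice is \emph{compact} if $i \le \sup A$ always implies $i \le \sup A_0$ for some finite $A_0 \subseteq A$. A lattice is \emph{algebraic} if it is complete and each element is the supremum of the compact elements below it. The main theorem of \cite{aq} (Theorem 4.1 there) says that if $\gamma$ is an algebraic linear order with countably many compact elements, then every completion of $\PA$ has a model $\M$ with $\Lt(\M) \cong \gamma$ which is conservative over all its submodels. Our purpose is to give a simpler proof of this theorem.

Gaifman \cite[Corollary 5.3]{gaifman} had realized such chains by conservative extensions of an arbitrary model, through a long construction of end-extensional types. Paris \cite{paris} and Mills \cite{mills} treated distributive lattices in general; see \cite[Section 3]{survey} for an account. The proof in \cite{aq}, which incorporates simplifications by Schmerl, builds a type in infinitely many variables. Its core is a canonical partition lemma \cite[Lemma 4.3]{aq}, proved by induction on the number of variables, which puts a Skolem term $t(u,\bar x)$ into a normal form for all values of $u$ at once. The lattice and the conservativity are then extracted from these normal forms.

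We take two ideas from that proof: the iterated cofinality quantifier, and the observation that a formula which is large in its sense can be satisfied along a finite chain of superminimal conservative extensions. Building end extensions by omitting types is also classical; see Keisler \cite{keisler}. The apparent obstacle to using it here is conservativity, which makes a demand on all elements of each of possibly continuum many submodels. The new ingredient is condition (\ref{s3}) of Definition \ref{spine}, which secures all these demands by one first-order statement for each definable set. With it, the partition lemma, the normal forms and the construction of the type can all be dropped.

Section \ref{finite} treats finite chains. It starts from the existence of a single superminimal conservative extension. That textbook result is quoted in \cite{aq} as well, but we include a proof, so that the main theorem depends only on compactness, the Omitting Types Theorem and basic facts about $\PA$. Section \ref{recognize} gives criteria for conservativity and for being Enayat. Section \ref{linear} proves the main theorem, Theorem \ref{mainthm}, and Section \ref{opens} lists two questions.

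\section{Finite Chains of Submodels}\label{finite}

In this section, we isolate the properties of finite chains that will be transferred. The chains come from the following result, due without conservativity to Knight \cite{knight}. Its proof is at the end of the section.

\begin{thm}[{\cite[Corollary 2.2.12]{ks}}]\label{onestep}
Every countable model of $\PA$ has a superminimal conservative extension.
\end{thm}

Fix a completion $T$ of $\PA$ and a chain $\N_0 \prec \N_1 \prec \cdots$, where $\N_0$ is the prime model of $T$ and each $\N_{k+1}$ is a superminimal conservative extension of $\N_k$.

\begin{defn}\label{spine}
Let $\M \models \PA$. A set $C \subseteq M$ is a \emph{spine} of $\M$ if the following hold.
\begin{enumerate}
\item\label{s1} Whenever $a \le b$ in $\M$, we have $a \in \scl(b)$.
\item\label{s2} For each $a \in M$ there is $c \in C$ with $\scl(a) = \scl(c)$.
\item\label{s3} For each definable $X \subseteq M$ there are $n < \omega$ and $0 = d_0 < \cdots < d_n$ in $M$ such that, for each $k \le n$, the set $X$ agrees below $d_{k+1}$ with a set definable from the parameter $d_k$ alone. Here $d_{n+1} = \infty$.
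\end{enumerate}
\end{defn}

\begin{lem}\label{tower}
If $n < \omega$ and $a_k \in N_k \setminus N_{k-1}$ for $1 \le k \le n$, then $\{0, a_1, \ldots, a_n\}$ is a spine of $\N_n$.
\end{lem}

\begin{proof}
Each $a \in N_n$ generates the first $\N_k$ to which it belongs, and each $N_k$ is an initial segment of $\N_n$. This gives (\ref{s1}) and (\ref{s2}).

Let $X$ be definable in $\N_n$. By repeated use of conservativity, $X \cap N_k$ is definable in $\N_k$ for each $k \le n$. Let $X_k$ be the set which the same formula defines in $\N_n$. Then $X_n = X$. For $k < n$, the sets $X$ and $X_k$ agree on $N_k$, so by overspill they agree below some $d_{k+1} > N_k$. Decreasing $d_{k+1}$ if necessary, we may take it in $N_{k+1} \setminus N_k$. Put $d_0 = 0$. For each $k \le n$ we have $\N_k = \scl(d_k)$, so $X_k$ is definable from $d_k$.
\end{proof}

The remainder of this section is not new. Step (i) below is the argument of MacDowell and Specker \cite{ms}, and step (ii) is a version of the usual argument for superminimality (see \cite[Theorem 2.1.12]{ks}).

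\begin{proof}[Proof of Theorem \ref{onestep}]
Let $\M$ be countable. We first show that an unbounded definable $X \subseteq M$ has an unbounded definable subset $Y$ meeting any one requirement of the following two kinds. Both recursions take place inside $\M$.

(i) \emph{Given a formula $\varphi(u,x)$: for each $u \in M$, the truth value of $\varphi(u,x)$ is the same for all sufficiently large $x \in Y$.}

For a coded binary string $s$, let $X_s$ consist of those $x \in X$ such that $\varphi(u,x) \leftrightarrow s(u) = 1$ for all $u < |s|$. Let $s_0$ be empty. Let $s_{m+1} = s_m0$ if $X_{s_m0}$ is unbounded, and $s_{m+1} = s_m1$ otherwise. By induction every $X_{s_m}$ is unbounded. Let $x_m$ be its least element above all earlier $x_l$, and put $Y = \{x_m : m \in M\}$.

(ii) \emph{Given $a \in M$ and a definable $f : M \to M$: either $f$ is constant on $Y$, or some Skolem term $g$ satisfies $g(f(x)) = \langle a,x \rangle$ for all $x \in Y$.}

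If $f[X]$ is bounded, then by collection $f$ is constant on an unbounded definable subset of $X$. Otherwise, choose a parameter-free formula $\rho(e,x,y)$ and a parameter of the form $e_0 = \langle a,p \rangle$ such that $\rho(e_0,x,y)$ defines the graph of $f$ restricted to $X$. Define two sequences without parameters, as follows. For $m = \langle e,r \rangle$, let $y_m$ be the least $y$ above all earlier $y_l$ such that $\exists x\, \rho(e,x,y)$, and let $x_m$ be the least witness. If there is no such $y$, let $y_m$ be the least element above all earlier $y_l$, and let $x_m = 0$. Put $Y = \{x_{\langle e_0,r \rangle} : r \in M\}$. For $m = \langle e_0,r \rangle$ we have $x_m \in X$ and $f(x_m) = y_m$. Thus $f[Y]$ is unbounded, and so is $Y$. A single Skolem term recovers $m$ from $y_m$, and from $m$ we recover $x_m$, $e_0$ and $a$ without parameters. This gives $g$.

There are countably many requirements, so some descending sequence $Y_0 \supseteq Y_1 \supseteq \cdots$ of unbounded definable sets meets them all. By compactness, an extension of $\M$ has an element $c > M$ satisfying the definition of each $Y_n$. Let $\N = \scl(M \cup \{c\})$. By (i), each set $\{u \in M : \N \models \varphi(u,c)\}$, where $\varphi$ has parameters in $M$, is definable in $\M$. Hence $\N$ is conservative over $\M$. Any $b \in N \setminus M$ is $f(c)$ for an $\M$-definable $f$ which is constant on no $Y_n$. By (ii), $\scl(b)$ contains $c$ and every $a \in M$, so it is all of $\N$.
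\end{proof}

\section{Recognizing Enayat Models}\label{recognize}

In this section, we show that a model with a spine is conservative over its submodels, and we recall why this leads to Enayat models.

\begin{lem}\label{cons}
If $\M$ has a spine, then $\M$ is conservative over every $\K \in \Lt(\M)$.
\end{lem}

\begin{proof}
By (\ref{s1}), $K$ is an initial segment of $\M$. Given a definable $X \subseteq M$, take $d_0, \ldots, d_n$ as in (\ref{s3}), and let $k \le n$ be largest with $d_k \in K$. Then $K$ lies below $d_{k+1}$, so $X$ agrees on $K$ with a set defined from $d_k$. By elementarity, the same formula defines $X \cap K$ in $\K$.
\end{proof}

The next criterion is \cite[Theorem 3.2]{aq}, and its idea goes back to \cite{enayat} and \cite[Theorem 2.2.13]{ks}. It is used only for Corollary \ref{enayatchains}.

\begin{thm}\label{criterion}
Let $\M \models \PA$ be countable and not prime. If no proper submodel of $\M$ is cofinal, and $\M$ is conservative over each submodel which is an initial segment, then $\M$ is Enayat.
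\end{thm}

\begin{proof}
Let $X$ be an undefinable class, let $D$ be the submodel of elements definable without parameters in $(\M,X)$, and suppose $D \ne M$. Then the downward closure $K$ of $D$ is bounded. The downward closure of a submodel is a submodel, by Gaifman's Splitting Theorem \cite{split}. Since $X$ is a class, conservativity gives a parameter-free $\psi$ and $b \in K$ such that $X$ agrees on $K$ with $X_b = \{u : \M \models \psi(u,b)\}$.

We may assume $b \in D$. Indeed, take $a \in D$ with $b \le a$. By collection there is a least $e$ such that any two of the sets $X_y$, $y \le a$, which agree below $e$ are equal, and this $e$ lies in $D$. The least $y$ for which $X_y$ agrees with $X$ below $e$ is then in $D$, is at most $b$, and satisfies $X_y = X_b$.

As $X$ is an undefinable class, there is a least point at which $X$ and $X_b$ differ. This point lies in $D \subseteq K$, a contradiction.
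\end{proof}

\section{Arbitrary Chains of Submodels}\label{linear}

In this section, we prove the main theorem. Let $I$ be a countable linear order, possibly finite or empty. Add a constant $c_i$ to the language for each $i \in I$, and let $T_I$ consist of $T$ together with all sentences
\[
t(c_{i_1}, \ldots, c_{i_m}) < c_j \qquad (m \ge 0,\ t \text{ a Skolem term},\ i_1, \ldots, i_m < j).
\]
We first check that a sentence is consistent with $T_I$ exactly when it can be satisfied along a finite chain. As in \cite{aq}, $\cee x$ abbreviates $\forall w\, \exists x > w$.

\begin{lem}\label{consistent}
Let $n \ge 0$, let $i_1 < \cdots < i_n$ be in $I$, and let $\theta(x_1, \ldots, x_n)$ be a parameter-free formula of arithmetic. The following are equivalent.
\begin{enumerate}[\upshape (a)]
\item $T_I + \theta(c_{i_1}, \ldots, c_{i_n})$ is consistent.
\item $T \vdash \cee x_1 \cdots \cee x_n\, \theta$.
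\item $\N_n \models \theta(a_1, \ldots, a_n)$ for some $a_k \in N_k \setminus N_{k-1}$, $1 \le k \le n$.
\end{enumerate}
In particular, $T_I$ is consistent.
\end{lem}

\begin{proof}
Let $\theta_k(x_1, \ldots, x_k)$ be $\cee x_{k+1} \cdots \cee x_n\, \theta$, so that $\theta_n$ is $\theta$ and $\theta_{k-1}$ is $\cee x_k\, \theta_k$.

Each of (a) and (c) provides a tuple $\bar a$ satisfying $\theta$ in a model of $T$, with $a_k > \scl(a_1, \ldots, a_{k-1})$ for all $k$. A set which is definable from $a_1, \ldots, a_{k-1}$ and contains $a_k$ is unbounded, since otherwise its maximum would lie in $\scl(a_1, \ldots, a_{k-1})$. So $\theta_k(a_1, \ldots, a_k)$ implies $\theta_{k-1}(a_1, \ldots, a_{k-1})$. Descending to $\theta_0$ gives (b), as $T$ is complete.

Now assume (b). For (c), choose the $a_k$ in order. If $a_1, \ldots, a_{k-1}$ satisfy $\theta_{k-1}$, then $\theta_k(a_1, \ldots, a_{k-1}, x)$ has unboundedly many solutions in $\N_k$, and we let $a_k$ be one outside $N_{k-1}$.

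For (a), consider a finite part of $T_I$. Interpret its constants, together with $c_{i_1}, \ldots, c_{i_n}$, in $\N_0$, in increasing order of index. When we reach $c_j$, the axioms ask only that it exceed finitely many values already determined. If $j = i_k$, we can also arrange $\theta_k(c_{i_1}, \ldots, c_{i_k})$, because $\theta_{k-1}$ holds of the earlier choices. Compactness gives (a).
\end{proof}

We use the Omitting Types Theorem \cite[Theorem 2.2.15]{ck} in the following form. The types omitted are the sets $\{\lnot \sigma : \sigma \in \Sigma\}$.

\begin{ott}
Let $S$ be a consistent theory in a countable language, and let $\mathcal F$ be a countable family of sets of formulas $\Sigma(\bar y)$, each in finitely many free variables. Suppose that whenever $\Sigma(\bar y) \in \mathcal F$ and $\theta(\bar y)$ is consistent with $S$, there is $\sigma \in \Sigma$ such that $\theta \wedge \sigma$ is consistent with $S$. Then $S$ has a countable model in which, for each $\Sigma \in \mathcal F$, every tuple of the appropriate length satisfies some member of $\Sigma$.
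\end{ott}

\begin{thm}[{\cite[Theorem 4.1]{aq}}]\label{mainthm}
For every completion $T$ of $\PA$ and every algebraic linear order $\gamma$ with countably many compact elements, there is a countable $\M \models T$ such that $\Lt(\M) \cong \gamma$ and $\M$ is a conservative extension of every $\K \in \Lt(\M)$.
\end{thm}

\begin{proof}
Let $I$ be the set of compact elements of $\gamma$ other than its least element, and let $C = \{0\} \cup \{c_i : i \in I\}$. We find a model of $T_I$ in which $C$ is a spine. Conditions (\ref{s1})--(\ref{s3}) say precisely that every tuple satisfies some member of each of the following countably many sets.
\begin{enumerate}
\item The set of formulas $x \le y \rightarrow x = t(y)$, where $t$ is a Skolem term.
\item The set of formulas $y = s(c) \wedge c = t(y)$, where $s,t$ are Skolem terms and $c \in C$.
\item For each formula $\varphi(u,y)$ of arithmetic, the set of formulas
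\[
\exists z_0 \ldots z_m \Bigl[ 0 = z_0 < \cdots < z_m \wedge \bigwedge_{k \le m} \forall u < z_{k+1} \bigl( \varphi(u,y) \leftrightarrow \psi_k(u,z_k) \bigr) \Bigr],
\]
where $m < \omega$, the $\psi_k$ are formulas of arithmetic, and $\forall u < z_{m+1}$ means $\forall u$.
\end{enumerate}

Let $\Sigma(\bar y)$ be one of these sets, and let $\theta(\bar y, \bar c)$ be consistent with $T_I$, where $\bar c = c_{i_1}, \ldots, c_{i_n}$ lists its new constants in increasing order of index. Lemma \ref{consistent}, applied to $\exists \bar y\, \theta$, gives $a_k \in N_k \setminus N_{k-1}$ and a tuple $\bar b$ such that $\N_n \models \theta(\bar b, \bar a)$. By Lemma \ref{tower}, $\{0, a_1, \ldots, a_n\}$ is a spine of $\N_n$. So there is $\sigma(\bar y, \bar c) \in \Sigma$, with no new constants besides $\bar c$, such that $\N_n \models \sigma(\bar b, \bar a)$. Lemma \ref{consistent}, applied now to $\exists \bar y\, (\theta \wedge \sigma)$, shows that $\theta \wedge \sigma$ is consistent with $T_I$.

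The Omitting Types Theorem therefore gives a countable $\M \models T_I$ with spine $C$. We regard $\M$ as a model of $T$. By Lemma \ref{cons}, it is conservative over all its submodels.

It remains to identify the lattice. If $i < j$ in $I$, then $\scl(0) \subsetneq \scl(c_i) \subsetneq \scl(c_j)$, by (\ref{s1}) and the axioms of $T_I$. By (\ref{s2}), every submodel is a union of members of this chain. Hence
\[
J \mapsto \scl(0) \cup \bigcup_{i \in J} \scl(c_i)
\]
is an isomorphism from the lattice of initial segments of $I$, including $\emptyset$ and $I$, onto $\Lt(\M)$. The same lattice is isomorphic to $\gamma$ by $J \mapsto \sup J$. Indeed, this map is onto because $\gamma$ is algebraic, and $J = \{i \in I : i \le \sup J\}$ because the elements of $I$ are compact and not least.
\end{proof}

\begin{cor}\label{enayatchains}
Let $T$ be a completion of $\PA$. Every algebraic linear order with at least two elements and countably many compact elements is isomorphic to the substructure lattice of an Enayat model of $T$.
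\end{cor}

\begin{proof}
The model given by Theorem \ref{mainthm} is countable and not prime. It is a conservative extension, and so an end extension, of each of its submodels. Thus Theorem \ref{criterion} applies.
\end{proof}

The one-element order has to be excluded from the corollary, since only prime models have it as their substructure lattice.

\section{Open Problems}\label{opens}

The theorems of Gaifman and Mills go beyond Theorem \ref{mainthm} in two directions which the argument above does not address. First, they apply over uncountable ground models, where the Omitting Types Theorem is unavailable.

\begin{prob}
Can Gaifman's theorem on chains of intermediate models over an arbitrary ground model \cite[Corollary 5.3]{gaifman} be reduced to the case of finite chains in a similar way?
\end{prob}

Second, Mills' theorem covers distributive lattices. For chains, Lemma \ref{consistent} rests on the fact that a new constant can be inserted anywhere among the old ones.

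\begin{prob}
Is there an analogue of Lemma \ref{consistent} which reduces the representation of algebraic distributive lattices with countably many compact elements to the representation of finite distributive lattices?
\end{prob}

\begin{thebibliography}{99}

\bibitem{aq} A. Abdul-Quader, \emph{Enayat models of Peano arithmetic}, arXiv:1709.07829 (2017). Results are numbered as in this version.

\bibitem{survey} A. Abdul-Quader and R. Kossak, \emph{The lattice problem for models of $\PA$}, Bull. Symb. Log. 32 (2026), 259--286; arXiv:2406.06338.

\bibitem{ck} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{enayat} A. Enayat, \emph{Undefinable classes and definable elements in models of set theory and arithmetic}, Proc. Amer. Math. Soc. 103 (1988), 1216--1220.

\bibitem{split} H. Gaifman, \emph{A note on models and submodels of arithmetic}, Conference in Mathematical Logic, London '70, Lecture Notes in Math. 255, Springer, 1972, 128--144.

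\bibitem{gaifman} H. Gaifman, \emph{Models and types of Peano's arithmetic}, Ann. Math. Logic 9 (1976), 223--306.

\bibitem{keisler} H. J. Keisler, \emph{Model Theory for Infinitary Logic}, North-Holland, 1971.

\bibitem{knight} J. F. Knight, \emph{Hanf numbers for omitting types over particular theories}, J. Symbolic Logic 41 (1976), 583--588.

\bibitem{ks} R. Kossak and J. H. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford Logic Guides 50, Oxford University Press, 2006.

\bibitem{ms} R. MacDowell and E. Specker, \emph{Modelle der Arithmetik}, Infinitistic Methods (Warsaw, 1959), Pergamon, 1961, 257--263.

\bibitem{mills} G. Mills, \emph{Substructure lattices of models of arithmetic}, Ann. Math. Logic 16 (1979), 145--180.

\bibitem{paris} J. B. Paris, \emph{On models of arithmetic}, Conference in Mathematical Logic, London '70, Lecture Notes in Math. 255, Springer, 1972, 251--280.

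\bibitem{simpson} S. G. Simpson, \emph{Forcing and models of arithmetic}, Proc. Amer. Math. Soc. 43 (1974), 193--194.

\end{thebibliography}

\end{document}
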